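\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\refl}{\operatorname{refl}}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\Psh}{\operatorname{Psh}}
\newcommand{\Fam}{\operatorname{Fam}}
\newcommand{\Tmin}{\mathbb{T}_{\min}}
\newcommand{\Tmax}{\mathbb{T}_{\max}}
\newcommand{\Tfe}{\mathbb{T}_{\mathrm{fe}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Craig Interpolation and Identity Types}
\author{Claude}
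\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Craig \cite{Craig} proved that any provable implication $A\to B$ of first-order logic passes through a formula $N$ in the vocabulary that $A$ and $B$ share. Pitts \cite{Pitts} recast the intuitionistic version of this theorem as a property of pushouts of categories (see \cite{DY} for recent work in that direction). \v{C}ubri\'c \cite{Cubric} lifted it to the level of proofs: in the simply typed $\lambda$-calculus with sums, a term of type $A\to B$ is itself a composite $A\to N\to B$. Proof-relevant interpolation has lately been taken up by Saurin \cite{Saurin} and by Lennon-Bertrand and Saurin \cite{LBS}, who leave open its extension to dependent types.

In this paper we settle that question for intensional Martin-L\"of type theory. We show that \emph{interpolation fails}, even at the level of provability. There is an implication, provable with $\Sigma$-, $\Pi$- and identity types alone, which has no interpolant even if one adds $\eta$-rules, finite sums, natural numbers, W-types and Streicher's axiom K (Theorem \ref{thm:main}). The proof compares two models in simplicial sets with an involution. We then show that \emph{function extensionality restores interpolation} for the theory of $1$, $\Sigma$, $\Pi$ and identity types. It does so in \v{C}ubri\'c's strong form, up to propositional equality (Theorem \ref{thm:funext}).

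The first theorem uses only well-established tools. The second relies on the internal language theorem for locally cartesian closed $\infty$-categories, which we quote from the recent preprint \cite{Pet}.

\section{Type Theory}\label{sec:tt}

\subsection{Theories and signatures}

We write $\equiv$ for judgemental equality. Given $k:A\to B$ and $q:\Id_A(a,a')$, we write $\ap(k,q):\Id_B(ka,ka')$ for the term which the eliminator $J$ produces from the clause $\ap(k,\refl)\equiv\refl$.

Let $\Tmin$ be the theory of $\Sigma$-, $\Pi$- and intensional identity types, with the usual formation, introduction, elimination and computation rules. Let $\Tmax$ be its extension by:
\begin{enumerate}
\item the types $0$, $1$, $A+B$, $\mathbb{N}$ and W-types;
\item the judgemental $\eta$-rules for $1$, $\Sigma$ and $\Pi$;
\item for $p:\Id_A(a,a)$, a term $\kappa(a,p):\Id(\refl,p)$ with $\kappa(a,\refl)\equiv\refl$.
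\end{enumerate}
Transport along $\kappa$ gives the eliminator K of \cite{Streicher} with its computation rule. Neither theory has universes or function extensionality.

A \emph{signature} is a finite list of type constants and term constants, each declared in a context built from the preceding ones. A \emph{model} is a category with families whose type formers are strictly stable under substitution \cite{Hofmann}. Once the constants are interpreted in a model, so is every derivable judgement, and this interpretation commutes with strict morphisms of models.

\subsection{Interpolation}

Let $\cS_1$ and $\cS_2$ extend a signature $\cS_0$ by disjoint lists of constants, and let $\cS_3$ be their union. Suppose that $A$ is a closed type over $\cS_1$, that $B$ is a closed type over $\cS_2$, and that $t:A\to B$ is a term over $\cS_3$. An \emph{interpolant} is a closed type $N$ over $\cS_0$ together with terms
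\[
u:A\to N\ \text{ over }\cS_1,\qquad v:N\to B\ \text{ over }\cS_2 .
\]
It \emph{factors} $t$ if $\Pi_{a:A}\Id_B(v(ua),ta)$ is inhabited over $\cS_3$. A theory \emph{has interpolation} if an interpolant exists in every such situation.

As noted in \cite{LBS}, quantifiers can make interpolation trivial. If $\cS_1$ adds only term constants, we may bind them in $A$ with $\Sigma$. A hierarchy of universes lets us bind type constants too. So the question concerns type constants in theories without universes, just as Craig's theorem concerns predicate symbols in a logic that cannot quantify over them.

\subsection{A provable implication}\label{sec:example}

Let $\cS_0$ consist of the declarations
\begin{gather*}
\vdash M:\type,\qquad\qquad m,m':M\vdash R(m,m'):\type,\\
c:M\to M,\ m,m':M,\ x:R(m,m')\vdash c\cdot x:R(cm,cm').
\end{gather*}
Let $\cS_1$ add a closed type $Z$, and let $\cS_2$ add a closed type $Y$. Over $\cS_1$ put
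\[
L(m,m'):=\Pi_{f:M\to Z}\Id_Z(fm,fm').
\]
For $H:L(m,m')$ and $c:M\to M$, put $c_*H:=\lambda f.H(f\circ c)$, a term of $L(cm,cm')$. Suppressing the endpoint arguments of $r$ and $\Phi$, define
\begin{align*}
A&:=\Sigma_{r}\,\Id\bigl(\lambda c\,m\,m'H.\ r(c_*H),\ \ \lambda c\,m\,m'H.\ c\cdot r(H)\bigr),\\
B&:=\Sigma_{\Phi}\,\Id\bigl(\lambda c\,g\,y\,y'q.\ \Phi(c\circ g,q),\ \ \lambda c\,g\,y\,y'q.\ c\cdot\Phi(g,q)\bigr),
\end{align*}
where $r$ and $\Phi$ range over the types
\begin{align*}
r&:\Pi_{m,m':M}\bigl(L(m,m')\to R(m,m')\bigr),\\
\Phi&:\Pi_{g:Y\to M}\Pi_{y,y':Y}\bigl(\Id_Y(y,y')\to R(gy,gy')\bigr).
\end{align*}
Each type asserts that there is an operation which is natural in $c$, with naturality expressed by a single identification of functions.

\begin{proposition}\label{prop:provable}
In $\Tmin$ there is a term of type $A\to B$ over $\cS_3$.
\end{proposition}
\begin{proof}
Assume $(r,e):A$. For $g:Y\to M$ and $q:\Id_Y(y,y')$, put
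\[
H_{g,q}:=\lambda f.\ap(f\circ g,q):L(gy,gy').
\]
Composition of functions is judgementally associative, so $c_*H_{g,q}\equiv H_{c\circ g,q}$. Define $\Phi(g,q):=r(H_{g,q})$ and
\[
\Theta(F):=\lambda c\,g\,y\,y'q.\ F(c,gy,gy',H_{g,q}).
\]
Up to judgemental equality, $\Theta$ sends the two functions compared in $A$ to the two functions compared in $B$. Hence $(\Phi,\ap(\Theta,e)):B$.
\end{proof}

There is an obvious candidate for an interpolant, namely
\[
\Sigma_{\rho:\Pi_m R(m,m)}\ \Pi_{c,m}\ \Id\bigl(\rho(cm),\,c\cdot\rho(m)\bigr).
\]
It follows from $A$, with $\rho(m):=r(\lambda f.\refl)$. By path induction it yields a $\Phi$ which is natural \emph{pointwise}, and so it implies $B$ if function extensionality is available. We now show that without function extensionality no type will do.

\section{Equivariant Models}\label{sec:models}

We construct two models which agree on the types of $\cS_0$. In the first, a path is an edge of a simplicial set. In the second, two points of $Y$ may be equal although no edge joins them. The types of a model will form classes, and we use global choice.

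\subsection{Simplicial sets with an involution}

Let $G=\{1,\sigma\}$, and let $\cE$ be the presheaf topos of simplicial sets with a $G$-action. A map $1\to X$ in $\cE$ is a fixed vertex of $X$. Call a map $p$ a \emph{fibration}, or a \emph{weak equivalence}, if both $p$ and the map $p^G$ of fixed points are Kan fibrations, or weak equivalences, of simplicial sets. This defines a right proper simplicial model structure whose cofibrations are the monomorphisms (see \cite{Stephan}).

It follows that trivial cofibrations are stable under pullback along fibrations. Therefore dependent product along a fibration preserves fibrations. It also preserves trivial fibrations, since monomorphisms are stable under pullback.

Call a fibration $p:E\to V$ \emph{set-like} if every fibre of $p$ and of $p^G$ has contractible components. For a simplicial set $K$, write $E^K$ for the cotensor computed in the slice over $V$.

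\begin{lemma}\label{lem:closure}
Set-like fibrations are closed under pullback, composition, set-indexed products, and dependent products along fibrations. If $E\to V$ is set-like, so is $E^{\Delta^1}\to E\times_VE$. The same statements hold for trivial fibrations.
\end{lemma}
\begin{proof}
Fixed points commute with limits and cotensors. So every claim except the one on dependent products reduces to an elementary fact about Kan fibrations. For that one, note that a fibration $E\to V$ is set-like just when $E^{\Delta^2}\to E^{\partial\Delta^2}$ is a trivial fibration. Dependent product along a fibration commutes with cotensors and preserves both fibrations and trivial fibrations.
\end{proof}

\subsection{Paths as edges}

We interpret identity types by the path objects $E\to E^{\Delta^1}\to E\times_VE$, as in \cite{AW}. These commute with pullback along maps into $V$, and the first map is a trivial cofibration. With Lemma \ref{lem:closure}, this gives the set-like fibrations weakly stable $1$, $\Sigma$, $\Pi$ and identity types. Since $\cE$ is locally cartesian closed, the local universes construction \cite{LW} makes them strictly stable. We call the resulting model $\cM_1$.

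The contexts of $\cM_1$ are all the objects of $\cE$. A type over $\Gamma$ is a pair $(p,\chi)$, where $p:E\to V$ is a set-like fibration and $\chi:\Gamma\to V$. Substitution acts on $\chi$ by composition, and terms are sections of $\chi^*E\to\Gamma$. The map $p$ of a compound type is obtained by applying the corresponding categorical operation to pullbacks of the maps of its constituents. In particular, the $\eta$-rules hold.

The fibres of $\chi^*E$ form a presheaf on the category of elements of $\Gamma$. We call it the \emph{underlying family} of the type, and we take its total space as the chosen pullback.

Every type $(p,\chi)$ is the instance along $\chi$ of the generic type $(p,1_V)$. So any structure chosen separately for each generic type extends to all types, stably under substitution. We first apply this to $\kappa$. If $D$ is a generic type, then in the context $x:D,\ q:\Id_D(x,x)$ the type $\Id(\refl,q)$ is a trivial fibration. The section $\refl$, defined on the subobject $q=\refl$, therefore extends to the whole context. This defines $\kappa$.

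The model also has \emph{products}. By this we mean that for each set-indexed family of types $D_j$ over $\Gamma$ there is a type $\prod_jD_j$, stable under substitution, whose terms correspond naturally to families of terms. For $D_j=(p_j,\chi_j)$ we take $(\prod_jp_j,(\chi_j)_j)$. We always take the product of a one-element family to be the type itself.

Call $(p,\chi)$ \emph{acyclic} if $p$ is a trivial fibration. By Lemma \ref{lem:closure}, the acyclic types form a submodel $\cM_0\subseteq\cM_1$, closed under all the operations above.

\subsection{Paths as pairs of points}

Presheaves on categories of elements form a model of extensional type theory with $\cE$ as its category of contexts \cite{Hofmann}. We use its language in this subsection. A \emph{transport} on a family $D$ over $\Gamma$ is a term
\[
\gamma,\gamma':\Gamma,\ d:D(\gamma)\ \vdash\ \tau(\gamma,\gamma',d):D(\gamma')
\qquad\text{with}\qquad \tau(\gamma,\gamma,d)=d .
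\]
Transports restrict along substitutions. A constant family has the identity as a transport.

The underlying family of an acyclic type has one too. If $p:E\to V$ is a trivial fibration, it has the lifting property against the monomorphism $(1,p):E\to E\times V$. So there is a map $\tau:E\times V\to E$ with $p\,\tau(e,v)=v$ and $\tau(e,pe)=e$. We choose one for each $p$ and pull it back along $\chi$.

Define $\cM_2$ to have $\cE$ as its category of contexts, and as its types the disjoint union of
\begin{enumerate}
\item the types of $\cM_0$, said to be \emph{of the first kind}, and
\item the families equipped with a transport, said to be \emph{of the second kind}.
\end{enumerate}
Substitution preserves kinds. Each type has an underlying family with a transport, and its comprehension and terms are those of that family.

\begin{lemma}\label{lem:second}
$\cM_2$ has $1$, $\Sigma$ and $\Pi$ with their $\eta$-rules, identity types with $\kappa$, and products. It contains $\cM_0$ as a submodel.
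\end{lemma}
\begin{proof}
When all the types involved in an operation are of the first kind, we use the operation of $\cM_0$. Otherwise we pass to underlying families, and any type that we form is of the second kind.

In that case $\Sigma$, $\Pi$ and products are those of families. Products are transported componentwise. For $C$ over $\Gamma$ and $D$ over $\Gamma.C$, pairs and functions are transported by
\begin{align*}
\tau(\gamma,\gamma',(a,b))&=\bigl(a',\ \tau_D((\gamma,a),(\gamma',a'),b)\bigr),&&\text{where }a'=\tau_C(\gamma,\gamma',a),\\
\tau(\gamma,\gamma',f)(a')&=\tau_D\bigl((\gamma,a),(\gamma',a'),f(a)\bigr),&&\text{where }a=\tau_C(\gamma',\gamma,a').
\end{align*}
Both are the identity when $\gamma=\gamma'$.

If $C$ is of the second kind, let $\Id_C(x,y)$ be the constant family with one element $*$. This determines $\refl$ and $\kappa$.

It remains to define $J$ for a path in $C$ and a motive $D$ when at least one of them is of the second kind. Given $d(x):D(x,x,\refl)$, put
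\[
J(d,x,y,q):=\tau_D\bigl((\gamma,x,x,\refl),\ (\gamma,x,y,q),\ d(x)\bigr).
\]
This equals $d(x)$ when $(y,q)=(x,\refl)$. All these formulas commute with substitution, and so does the case distinction between them.
\end{proof}

\subsection{Inductive types and marked terms}

Two further constructions are applied to all three models. The first adds the inductive types. It is the free coproduct completion, and we recall it in Appendix \ref{app:fam}.

\begin{lemma}\label{lem:fam}
Each $\cM_i$ extends to a model $\Fam(\cM_i)$ of $\Tmax$. The types of $\cM_i$ keep their terms and their operations $\Sigma$, $\Pi$ and $\Id$. The model $\Fam(\cM_0)$ is a submodel of both $\Fam(\cM_1)$ and $\Fam(\cM_2)$, with the same contexts and substitutions, and with the same terms of each of its types.
\end{lemma}

The second construction destroys function extensionality. It is the gluing used in proofs of canonicity \cite{Coquand,KHS}, with predicates taken to be subsets. Define $\cM_i^+$ as follows. A context is a context $\Gamma$ of $\Fam(\cM_i)$ with a set of \emph{marked} points $\gamma:1\to\Gamma$. A type over it is a type $D$ together with, for each marked $\gamma$, a set of marked closed terms of $D[\gamma]$. Substitutions and terms are those of $\Fam(\cM_i)$ which preserve marks. The type formers carry these marks:
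\begin{enumerate}
\item The element of $1$ is marked, and a pair is marked if both components are.
\item A function is marked if it sends marked arguments to marked values.
\item A closed term $p$ of $\Id(a,b)$ is marked if $a=b$ and $p=\refl$.
\item The marked terms of $0$, of a sum, of $\mathbb{N}$ or of a W-type form the least set closed under the constructors. Here $\sup(a,f)$ is marked if $a$ is marked and $f(b)$ is marked for every marked $b$.
\end{enumerate}
The constructors preserve marks by definition. The eliminators and $\kappa$ do so by their computation rules, with an induction in case (4). So $\cM_i^+$ is a model of $\Tmax$.

The marks are defined from closed terms and the operations alone. Hence $\cM_0^+$ is a submodel of both $\cM_1^+$ and $\cM_2^+$, and each of its types has the same terms in all three.

\subsection{The interpretation}

Let $A$ and $B$ be the types of Section \ref{sec:example}.

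\begin{theorem}\label{thm:main}
In $\Tmax$ there is no closed type $N$ over $\cS_0$ with terms $u:A\to N$ over $\cS_1$ and $v:N\to B$ over $\cS_2$.
\end{theorem}
\begin{proof}
We first interpret the constants. Let $S^\infty\subseteq\mathbb{R}^\infty$ be the infinite-dimensional sphere, with the involution
\[
(x_0,x_1,x_2,\ldots)\longmapsto(x_0,-x_1,-x_2,\ldots).
\]
Its singular complex $K$ is a contractible Kan complex with an involution $\iota$. The fixed subcomplex of $\iota$ is the discrete simplicial set on the two poles $n$ and $s$.

Let $M$ be $K$ with the trivial $G$-action. This is an acyclic type. Let $Z$ be $K$ with $\sigma$ acting as $\iota$. Since $Z$ is contractible and $Z^G=\{n,s\}$ is discrete, $Z$ is a type of $\cM_1$. Let $Y$ be the constant family $\{0,1\}$ with trivial action, regarded as a type of the second kind in $\cM_2$.

The type $L$ is now interpreted in $\cM_1$ by a map $L\to M\times M$. This map has a section: $M$ is acyclic, so there is a term $p(m,m'):\Id_M(m,m')$, and we may take $\lambda f.\ap(f,p(m,m'))$.

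Let $R\to M\times M$ be the fibrewise $0$-coskeleton of $L$. That is, a $k$-simplex of $R$ is a $k$-simplex of $M\times M$ together with a vertex of $L$ over each of its $k+1$ vertices. There is a canonical map $r:L\to R$ over $M\times M$, which is bijective on vertices. For any $X\to M\times M$ in $\cE$,
\begin{equation}\label{eq:cosk}
\text{maps }X\to R\text{ over }M\times M\ \cong\ \text{$G$-maps }X_0\to L_0\text{ over }M_0\times M_0 .
\end{equation}
Such a map extends along any monomorphism, by using the section of $L$ on the new vertices. So $R$ is an acyclic type.

The map $r$ induces a map from the context $(c,m,m',H:L(m,m'))$ to the context $(c,m,m',x:R(m,m'))$, which is again bijective on vertices. By \eqref{eq:cosk} there is therefore a unique term $c\cdot x$ satisfying
\begin{equation}\label{eq:action}
c\cdot r(H)=r(c_*H).
\end{equation}

Mark all closed terms of $M$, $R$, $Y$ and $Z$. Then $c\cdot x$ preserves marks. We have thus interpreted $\cS_0$ in $\cM_0^+$, and extended this to interpretations of $\cS_1$ in $\cM_1^+$ and of $\cS_2$ in $\cM_2^+$.

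Suppose now that $N$, $u$ and $v$ exist. The function $r$ is marked, since its values lie in $R$. By \eqref{eq:action}, the two functions compared in $A$ are equal. So $(r,\refl)$ is a closed term of $A$ in $\cM_1^+$, and $u$ sends it to a closed term of $N$.

As $N$ is a type over $\cS_0$, its interpretation lies in $\cM_0^+$. So we also have a closed term of $N$ in $\cM_2^+$, and $v$ sends it to a closed term $(\Phi,e)$ of $B$. Because $e$ is marked, the two functions compared in $B$ are equal:
\begin{equation}\label{eq:strict}
\Phi(c\circ g,q)=c\cdot\Phi(g,q).
\end{equation}

Take $c=\iota$, which is a closed term of $M\to M$ since $G$ acts trivially on $M$. Take $g:Y\to M$ with $g(0)=n$ and $g(1)=s$, and take $q=*:\Id_Y(0,1)$. Then $\iota\circ g=g$. The closed term $\Phi(g,*)$ is a fixed vertex of $R(n,s)$, so it is $r(H)$ for a unique fixed vertex $H$ of $L(n,s)$. By \eqref{eq:strict} and \eqref{eq:action} we have $r(H)=r(\iota_*H)$, and hence $H=\iota_*H$.

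In other words, $H$ is an equivariant map $Z^M\to Z^{\Delta^1}$ such that, for each vertex $f$ of $Z^M$, the edge $H(f)$ runs from $f(n)$ to $f(s)$ and $H(f\circ\iota)=H(f)$. The vertices of $Z^M$ are all the simplicial maps $K\to K$, and $\sigma$ acts on them by $f\mapsto\iota\circ f$. For the identity map $1_K$ we obtain
\[
\sigma H(1_K)=H(\iota\circ1_K)=H(1_K\circ\iota)=H(1_K).
\]
So $H(1_K)$ is an edge of $Z^G$ from $n$ to $s$. But $Z^G$ is discrete and $n\neq s$, a contradiction.
\end{proof}

With Proposition \ref{prop:provable} this gives the following.

\begin{corollary}
No theory between $\Tmin$ and $\Tmax$ has interpolation.
\end{corollary}

It would not help to let $u$ and $v$ use all of $\cS_3$. We could substitute $M$ for $Y$ in $u$, and $M$ for $Z$ in $v$, and so return to the case of the theorem.

\section{Function Extensionality}\label{sec:funext}

Let $\Tfe$ be the theory of $1$, $\Sigma$, $\Pi$ and identity types, with the $\eta$-rule for $\Pi$ and function extensionality, as formulated in \cite{KL}. We prove that it has interpolation. Our argument adapts that of Pitts \cite{Pitts}, who derives interpolation from a Frobenius law for filters and a pullback of toposes. Here pro-objects take the place of filters. We abbreviate ``locally cartesian closed'' to lcc. An lcc functor is one which preserves finite limits and dependent products.

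\subsection{The internal language}

For a signature $\cS$, let $\cC(\cS)$ be the $\infty$-categorical localization of its syntactic category at the homotopy equivalences. We quote three facts.
\begin{enumerate}
\item $\cC(\cS)$ is an lcc $\infty$-category \cite{Kap}. Each of its objects is equivalent to a closed type, and homotopy classes of maps between closed types are terms of the function type modulo propositional equality \cite{AKL}.
\item Contextual categories modelling $\Tfe$ carry a cofibrantly generated left semi-model structure. Its generating cofibrations freely adjoin a type or a term in a context \cite{KL}.
\item Assuming sufficiently many inaccessible cardinals, localization induces an equivalence from the $\infty$-category presented by (2) to the $\infty$-category of small lcc $\infty$-categories and lcc functors \cite[Theorem 5.33]{Pet}. This was conjectured in \cite{KL}; see also \cite{NU,Cherradi}.
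\end{enumerate}
We keep the assumption of (3) for the rest of this section.

The syntactic category of $\cS_3$ is the pushout of those of $\cS_1$ and $\cS_2$ over that of $\cS_0$. By (2), this is a pushout of cofibrations between cofibrant objects, so it remains a pushout after localization \cite[\S7.5]{Cisinski}. By (3), the $\infty$-category $\cC(\cS_3)$ is then the pushout of $\cC(\cS_1)\leftarrow\cC(\cS_0)\to\cC(\cS_2)$ among lcc $\infty$-categories.

\subsection{Pro-objects}

For a small finitely complete $\infty$-category $\cC$, the $\infty$-category $\Pro(\cC)$ is the opposite of that of left exact functors from $\cC$ to spaces \cite[\S5.3.5]{Lurie}. A left exact functor $F:\cC\to\cC'$ extends to a limit-preserving functor on pro-objects, also written $F$. This has a left adjoint $L_F$, given by restriction along $F$, and $L_F$ preserves cofiltered limits.

Suppose that $\cC$ is lcc, that $f:N'\to N$ and $D\to N'$ are maps in $\cC$, and that $P$ is a pro-object over $N$. Writing $P$ as a cofiltered limit of objects of $\cC_{/N}$ gives
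\begin{equation}\label{eq:pi}
\Map_{/N'}(P\times_NN',D)\simeq\Map_{/N}(P,\Pi_fD).
\end{equation}

\begin{lemma}\label{lem:frob}
Let $F:\cC\to\cC'$ be an lcc functor. For maps of pro-objects $X\to FN$ and $f:N'\to N$, the canonical map
\[
L_F(X\times_{FN}FN')\longrightarrow L_FX\times_NN'
\]
is an equivalence.
\end{lemma}
\begin{proof}
The map $f$ is a cofiltered limit of maps of $\cC$, and both sides commute with this limit. So we may assume that $f$ lies in $\cC$. For $D\to N'$ in $\cC$, the adjunction and \eqref{eq:pi} give
\begin{align*}
\Map_{/N'}(L_F(X\times_{FN}FN'),D)&\simeq\Map_{/FN}(X,\Pi_{Ff}FD)\\
&\simeq\Map_{/FN}(X,F\Pi_fD)\\
&\simeq\Map_{/N'}(L_FX\times_NN',D).
\end{align*}
Maps into such objects $D$ detect equivalences of pro-objects over $N'$.
\end{proof}

\subsection{Factorization through the common part}

\begin{proposition}\label{prop:pushout}
Let $F_i:\cC_0\to\cC_i$, for $i=1,2$, be lcc functors between small lcc $\infty$-categories, and let $G_i:\cC_i\to\cC_3$ be their pushout. For every map $t:G_1A\to G_2B$ there are an object $N$ of $\cC_0$ and maps $u:A\to F_1N$ and $v:F_2N\to B$ with $t\simeq G_2v\circ G_1u$.
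\end{proposition}
\begin{proof}
Write $L_i$ for $L_{F_i}$, and let
\[
\cW=\Pro(\cC_1)\times_{\Pro(\cC_0)}\Pro(\cC_2)
\]
be the pullback along $L_1$ and $L_2$. Its objects, which we call \emph{worlds}, are pairs $w=(X_1,X_2)$ with an identification $L_1X_1\simeq L_2X_2$. We write $N_w$ for this common value.

\emph{Extension of worlds.} Given $C\to\Gamma$ in $\cC_1$ and $X_1\to\Gamma$, put
\[
X_1'=X_1\times_\Gamma C,\qquad N'=L_1X_1',\qquad X_2'=X_2\times_{F_2N_w}F_2N'.
\]
By Lemma \ref{lem:frob} we have $L_2X_2'\simeq N'$, so $w.C:=(X_1',X_2')$ is a world. For any world $z=(V_1,V_2)$, the adjunction gives
\[
\Map(V_2,X_2')\simeq\Map(V_2,X_2)\times_{\Map(N_z,N_w)}\Map(N_z,N').
\]
Therefore
\begin{equation}\label{eq:ext}
\begin{aligned}
\Map(z,w.C)&\simeq\Map(V_1,X_1')\times_{\Map(N_z,N_w)}\Map(V_2,X_2)\\
&\simeq\Map(V_1,C)\times_{\Map(V_1,\Gamma)}\Map(z,w).
\end{aligned}
\end{equation}
Extension by a map of $\cC_2$ is defined symmetrically.

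We shall need two kinds of world. First, the pushout square gives a functor
\[
\lambda:\cC_3\to\cW,\qquad\lambda K=(L_{G_1}K,L_{G_2}K).
\]
Second, put $P=L_1A$ and $Q=L_2(1)$, with units $\eta:A\to F_1P$ and $\eta':1\to F_2Q$. By Lemma \ref{lem:frob},
\[
w_0=(A\times F_1Q,\ F_2P)
\]
is a world with $N_{w_0}=P\times Q$. Its two units are $\eta\times1$ and $1\times\eta'$. We now replace $\cW$ by a small full subcategory which contains these worlds and is closed under extension.

\emph{A presheaf model.} Let $\cD\to\Delta^1$ be the cocartesian fibration classified by $\lambda$. Thus $\cD$ contains $\cC_3$ and $\cW$ as full subcategories, with
\[
\Map(K,w)=\Map(\lambda K,w),\qquad\Map(w,K)=\emptyset .
\]
There is a functor $\cD\to\cW$ extending $\lambda$ and the identity. Let $\pi_i:\cD\to\Pro(\cC_i)$ be its components, and define
\[
Y_i:\cC_i\to\Psh(\cD),\qquad Y_i(C)=\Map(\pi_i(-),C).
\]
These functors are left exact, and $Y_1F_1\simeq Y_2F_2$ by the definition of $\cW$.

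We claim that they are lcc. Take $C\to\Gamma$ in $\cC_1$, an object $d$ of $\cD$, and a map $\pi_1d\to\Gamma$. The corresponding pullback of $Y_1C\to Y_1\Gamma$ is represented by an object $d.C$ with $\pi_1(d.C)\simeq\pi_1d\times_\Gamma C$. For a world this is \eqref{eq:ext}, applied to worlds $z$ and to $z=\lambda K$. For $d=K$ in $\cC_3$ we take $K\times_{G_1\Gamma}G_1C$ and apply Lemma \ref{lem:frob} to $G_1$.

So, for $D\to C$ in $\cC_1$, the fibre of $\Pi_{Y_1C}Y_1D$ over the given point is
\[
\Map_{/C}(\pi_1d\times_\Gamma C,D).
\]
By \eqref{eq:pi}, this is also the fibre of $Y_1(\Pi_CD)$. The same argument applies to $Y_2$, and the claim follows.

The universal property of the pushout now gives an lcc functor $S:\cC_3\to\Psh(\cD)$ with $SG_i\simeq Y_i$. (The images of the $Y_i$ lie in a small lcc subcategory, so there is no problem of size.)

Since $\cC_3$ is a sieve in $\cD$, restriction $\Psh(\cD)\to\Psh(\cC_3)$ is lcc. By the definition of $\lambda$, it carries the cocone $(Y_1,Y_2)$ to the cocone $(G_1,G_2)$ followed by the Yoneda embedding, which is also lcc. By uniqueness, the restriction of $S$ is the Yoneda embedding. Consequently $S(t):Y_1A\to Y_2B$ is a natural transformation whose component at each $K$ in $\cC_3$ is composition with $t$.

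\emph{The interpolant.} Let $a\in Y_1A(w_0)$ be the projection $A\times F_1Q\to A$, and put
\[
b=S(t)(a):F_2P\to B .
\]
As $P$ is a cofiltered limit of objects of $\cC_0$, the map $b$ factors as $v\circ F_2p$, for some $p:P\to N$ with $N$ in $\cC_0$ and some $v:F_2N\to B$. Put $u=F_1p\circ\eta$.

Let $K=G_1A$, and write $G_0$ for $G_1F_1\simeq G_2F_2$. Let $e:K\to G_0Q$ be the composite of $K\to1$ with $G_2\eta'$. The maps
\[
(1_K,e):K\to G_1(A\times F_1Q),\qquad G_1\eta:K\to G_2F_2P
\]
both induce the map $(G_1\eta,e):K\to G_0P\times G_0Q$. So they define a map $K\to w_0$ in $\cD$. Restriction along it sends $a$ to $1_K$ and $b$ to $G_2b\circ G_1\eta$. By naturality of $S(t)$,
\[
t\simeq G_2b\circ G_1\eta\simeq G_2v\circ G_1u.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:funext}
Assume sufficiently many inaccessible cardinals, as in (3). For all signatures $\cS_0,\ldots,\cS_3$ and types $A,B$ as in the definition of an interpolant, every term $t:A\to B$ of $\Tfe$ has an interpolant which factors it.
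\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:pushout} to $\cC_i=\cC(\cS_i)$. By (1), we may take $N$ to be a closed type and $u$ and $v$ to be terms. The homotopy $t\simeq G_2v\circ G_1u$ then gives a term of type $\Pi_{a:A}\Id_B(v(ua),ta)$.
\end{proof}

Theorem \ref{thm:funext} concerns only $1$, $\Sigma$, $\Pi$ and identity types. We make no claim about theories which combine function extensionality with sums or other inductive types.

\appendix

\section{The Family Construction}\label{app:fam}

We prove Lemma \ref{lem:fam}. Let $\cM$ be one of the models $\cM_i$.

A context of $\Fam(\cM)$ is a set-indexed family $(\Gamma_i)_{i\in I}$ of contexts of $\cM$. A substitution is a function between index sets together with a substitution for each index. A type $C$ assigns to each $i$ a set $J_i$ and types $C_{ij}$ over $\Gamma_i$, for $j\in J_i$. Its comprehension is $(\Gamma_i.C_{ij})_{(i,j)}$. A term of $C$ chooses, for each $i$, an index $j$ and a term of $C_{ij}$.

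All the operations are defined separately for each $i$, so we omit that index. Let $C=(C_j)_{j\in J}$ be a type, and let $D=(D_{jk})_{j\in J,\,k\in K_j}$ be a type over it.
\begin{enumerate}
\item The unit type has one index, with component $1$. The type $\Sigma_CD$ has indices $(j,k)$ and components $\Sigma_{C_j}D_{jk}$.
\item The type $\Pi_CD$ has indices $\varphi\in\prod_jK_j$ and components $\prod_j\Pi_{C_j}D_{j\varphi(j)}$.
\item Over the indices $(j,j')$, the type $\Id_C$ has no index if $j\neq j'$. If $j=j'$, it has one index, with component $\Id_{C_j}$. The terms $\refl$, $J$ and $\kappa$ are those of $\cM$, applied at each index.
\item The type $0$ has no indices, and a binary sum is the disjoint union of two families. Elimination is by cases on the index.
\item The type $\mathbb{N}$ has the natural numbers as indices, and each component is $1$. Elimination is by recursion on the index.
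\item The indices of the W-type of $C$ and $D$ are the well-founded trees $w=\sup(j,\varphi)$, where $j\in J$ and $\varphi$ is a $K_j$-indexed family of such trees. The components are defined by recursion:
\[
W_{\sup(j,\varphi)}=\Sigma_{a:C_j}\prod_{k\in K_j}\bigl(D_{jk}(a)\to W_{\varphi(k)}\bigr).
\]
This is the component of $\Sigma_{a:C}(D(a)\to W)$ at $(j,\varphi)$, so the constructor is the identity on components. The computation rule then defines the eliminator by recursion on $w$, first its index and then its component.
\end{enumerate}
The computation and $\eta$-rules, and stability under substitution, are inherited from $\cM$. Contexts and types whose index sets are singletons are just those of $\cM$, and on them (1)--(3) reduce to the operations of $\cM$. Finally, the construction uses only $1$, $\Sigma$, $\Pi$, $\Id$, $\kappa$ and products. The inclusions of $\cM_0$ in $\cM_1$ and $\cM_2$ preserve these strictly, which gives the last assertion of the lemma. \qed

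\end{document}
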